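\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\bf #1.}}{\hfill\rule{.5em}{1em}\bigskip}
\newcommand{\step}[1]{\par\medskip\noindent{\em #1}\par\smallskip}

\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\f{{\mathfrak f}}
\def\l{{\mathfrak l}}
\def\s{{\mathfrak s}}
\def\t{{\mathfrak t}}
\def\so{{\mathfrak{so}}}
\def\su{{\mathfrak{su}}}
\def\sp{{\mathfrak{sp}}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\eps{\varepsilon}
\def\al{\alpha}
\def\la{\lambda}
\def\ad{\operatorname{ad}}
\def\Ad{\operatorname{Ad}}
\def\tr{\operatorname{tr}}
\def\ip#1#2{\langle #1,#2\rangle}

\title{\bf Stretching biinvariant metrics in arbitrary directions}
\author{Claude}
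\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Many constructions of manifolds of non-negative sectional curvature start from a biinvariant metric $Q$ on a compact connected Lie group $G$ and deform it. One may always shrink $Q$ along a subalgebra $\h$ of the Lie algebra $\g$ (\cite{Ch}), and one may stretch it by a factor of at most $4/3$ if $\h$ is abelian (\cite{GZ}). Answering a question from \cite{Z}, Schwachh\"ofer showed in \cite{S} that if the left invariant metric given by
\begin{equation}\label{eq:Qt}
Q_t=t\,Q|_\h+Q|_{\h^\perp}
\end{equation}
has non-negative sectional curvature for some $t>1$, then the semi-simple part of $\h$ is an ideal of $\g$.

This result assumes that the stretched directions form a subalgebra and that all of them are stretched by the same factor. We show that both assumptions can be dropped. For a left invariant metric $g$ with $g\geq Q$, we call the $Q$-orthogonal complement $V\subset\g$ of the null space of $g-Q$ the {\em stretched subspace}.

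\begin{thm}\label{main}
Let $G$ be a compact connected Lie group with a biinvariant metric $Q$, let $g\geq Q$ be any left invariant metric, and let $\h\subset\g$ be the subalgebra generated by its stretched subspace. If $g$ has non-negative sectional curvature, then the semi-simple part of $\h$ is an ideal of $\g$.
\end{thm}

This is a restriction on {\em all} left invariant metrics of non-negative curvature. Indeed, we can always scale $Q$ so that the smallest eigenvalue of $g$ with respect to $Q$ is $1$, and then $V$ is the sum of the other eigenspaces. For simple groups we obtain an exact criterion.

\begin{cor}\label{cor}
Let $G$ be simple, let $g$ be a left invariant metric, and scale $Q$ as above. Suppose that $V$ lies in a proper subalgebra of $\g$. Then $g$ has non-negative sectional curvature if and only if $V$ is abelian and $g\leq\frac43Q$.
\end{cor}

The closest earlier result for general left invariant metrics is due to Huizenga and Tapp (\cite[Section 5]{HT}), who found a bracket condition on the eigenspace of the smallest eigenvalue. They also showed that the bound $4/3$ is sharp for the metrics (\ref{eq:Qt}).

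It was suggested in \cite{S} that for most subgroups $H'\subset H$, the metric induced by $Q_t$, $t>1$, on $G/H'$ should have some negative curvature too. Our second result determines all exceptions when $G$ is simple and $G/H'\to G/H$ is a principal bundle.

\begin{thm}\label{bundle}
Let $G$ be compact, connected and simple, and let $H'\subset H\subsetneq G$ be closed connected subgroups such that $H'$ is normal in $H$ and $H/H'$ is not abelian. The metric induced by $Q_t$ on $G/H'$ has non-negative sectional curvature for some $t>1$ if and only if $\h'\subset\h\subset\g$ is isomorphic to one of the following chains:
\begin{enumerate}
\item[(i)] $\sp(p)\oplus\sp(q)\subset\sp(1)\oplus\sp(p)\oplus\sp(q)\subset\sp(p+q+1)$, block diagonally embedded, where $p\geq1$ and $p\geq q\geq0$;
\item[(ii)] $\su(2)\subset\so(4)\subset\g_2$, where $\su(2)$ belongs to a long root.
\end{enumerate}
\end{thm}

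Schwachh\"ofer and Tapp (\cite{ST1}) reduced this question, for arbitrary $H'\subset H\subset G$, to an inequality between Lie brackets, and they discovered example (ii). A closely related inequality underlies their study of disk bundles with normal homogeneous collars, which includes a partial classification in rank three (\cite{ST2}). Kerr and Kollross settled the question for simple $G$ of dimension at most $15$ (\cite{KK1}) and for $H'$ of maximal rank, and gave an almost complete answer for regular subgroups (\cite{KK2}). Theorem \ref{bundle} needs no assumption on dimension, rank or regularity. For $q=0$, the chain (i) is the Hopf fibration. For $q\geq1$ it describes an $S^3$-bundle over a quaternionic flag manifold, and these examples appear to be new.

Finally, the hypothesis $g\geq Q$ in Theorem \ref{main} is essential, since shrinking one ideal of $\h$ can compensate for stretching another one. For simple $G$ and $\Ad_H$-invariant metrics, this happens in exactly one situation.

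\begin{thm}\label{mixed}
Let $G$ be compact, connected and simple, let $H\subsetneq G$ be a closed connected subgroup, and let $\h_1$ be a simple ideal of $\h$. Consider the left invariant metrics given by $g_\h+Q|_{\h^\perp}$, where $g_\h$ is a biinvariant inner product on $\h$ with $g_\h>Q$ on $\h_1$. One of them has non-negative sectional curvature if and only if $\h_1\subset\h\subset\g$ is isomorphic to $\sp(1)\subset\sp(1)\oplus\sp(n)\subset\sp(n+1)$ for some $n\geq1$.
\end{thm}

For $n=1$, the existence of such metrics is due to Qian, Tang and Yan (\cite{QTY}).

\section{Proof of Theorem \ref{main}}

We write $\ip{\cdot}{\cdot}$ and $|\cdot|$ for $Q$ and its norm. Orthogonality refers to $Q$, and subscripts denote orthogonal projections. For any left invariant metric $g=\ip{\Phi\,\cdot}{\cdot}$, let $\Psi:=I-\Phi^{-1}$, and let $\kappa(X,Y)$ be the unnormalized sectional curvature of the pair $\Phi^{-1}X,\Phi^{-1}Y$. Following \cite{HT}, put
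\[
Z=[X,Y],\quad A=[\Psi X,Y]+[X,\Psi Y],\quad B=[\Psi X,\Psi Y],\quad D=[\Psi X,Y]-[X,\Psi Y].
\]
P\"uttmann's curvature formula (\cite{P}, see \cite[Section 4]{HT}) reads
\[
\kappa=\tfrac12\ip{2Z-A}{Z-A+B}-\tfrac34\|Z-A+B\|_g^2+\tfrac14\ip{D}{\Phi^{-1}D}-\ip{[\Psi X,X]}{\Phi^{-1}[\Psi Y,Y]}.
\]
By the Jacobi identity, $\frac14|D|^2-\ip{[\Psi X,X]}{[\Psi Y,Y]}=\frac14|A|^2-\ip ZB$. Using this, and writing $Z-A+B=(Z-\Psi A+B)-\Phi^{-1}A$ in the second term, we get
\begin{equation}\label{eq:curv}
\kappa(X,Y)=|Z|^2+\delta(X,Y)-\tfrac34\|Z-\Psi A+B\|_g^2,
\end{equation}
where, with $\xi=\Psi X$ and $\eta=\Psi Y$,
\begin{equation}\label{eq:delta}
\begin{split}
\delta(X,Y)={}&\ip{[\xi,Y]+[X,\eta]}{[\xi,\eta]}+\ip{[\xi,X]}{\Psi[\eta,Y]}\\
&-\ip{\Psi[\xi,Y]}{[\xi,Y]}-\ip{\Psi[\xi,Y]}{[X,\eta]}-\ip{\Psi[X,\eta]}{[X,\eta]}.
\end{split}
\end{equation}
Suppose that the image of $\Psi$ lies in a subalgebra $\h$, and let $\m:=\h^\perp$. Since $[\h,\m]\subset\m$ and $\Psi\m=0$, we have $\delta(X,Y)=\delta(X_\h,Y_\h)$. If in addition $\Psi$ commutes with $\ad_\h$, then it preserves the center of $\h$ and is scalar on each simple ideal, and (\ref{eq:curv}) becomes
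\begin{equation}\label{eq:curv2}
\kappa(X,Y)=|Z|^2-\ip{\Psi^3W}{W}-\tfrac34\|Z-\Psi^2W\|_g^2,\qquad W:=[X_\h,Y_\h].
\end{equation}

Now let $g$ and $\h$ be as in Theorem \ref{main}, with $g$ of non-negative curvature. Then $\Psi\geq0$, and its image is $V$. We call $x\in\h$ a {\em partner} of $y\in\h$ if $(x,y)$ lies in the closure of
\[
\{(X_\h,Y_\h)\mid X,Y\in\g,\ [X,Y]=0\}.
\]
This relation is invariant under the compact group of inner automorphisms of $\h$. By (\ref{eq:curv}),
\begin{equation}\label{eq:nonneg}
\delta(x,y)\geq0\quad\mbox{whenever $x$ is a partner of $y$.}
\end{equation}
Let $E(y)\subset\h$ be the linear span of the partners of $y$. It contains the centralizer of $y$ in $\h$.

Given a maximal abelian subalgebra $\t\subset\h$, we regard the roots as vectors in $\t$, so that $\ad_y$, $y\in\t$, acts on the real root space $\h_\al=\h_{-\al}$ as $\al(y):=\ip\al y$ times a complex structure. We write $x_\al$ for the $\h_\al$-component of $x$, and $\s_\al:=\R\al\oplus\h_\al\cong\su(2)$. For $y\in\t$ the space $E(y)$ is $\ad_\t$-invariant. Hence it contains $\h_\al$ as soon as $x_\al\neq0$ for one partner $x$ of $y$.

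The idea of the proof is to minimize $\ip{\Psi y}y$ over a suitable adjoint orbit in $\h$. The first lemma will show that the minimum is not zero, and the second one that it is not positive. The first lemma is modelled on the propagation of zeros in Bony's maximum principle (\cite{B}); the case $k=1$ of its proof is the argument of \cite[Lemma 5.1]{HT}.

\begin{lem}\label{lem:zero}
If $0\neq y\in\h$ and $E(y)=\h$, then $\Psi y\neq0$.
\end{lem}

\begin{proof}
Let $S:=\Psi^{1/2}$ and suppose that $Sy=0$. As $V$ generates $\h$, some iterated bracket of elements of $V$ is not orthogonal to $y$. So there is a smallest $k\geq1$ such that $S\ad_{v_1}\cdots\ad_{v_k}y\neq0$ for some $v_1,\ldots,v_k\in V$. For a finite sequence $w=(v_1,\ldots,v_N)$ in $V$, let $\Gamma_w(s):=e^{s\ad_{v_1}}\cdots e^{s\ad_{v_N}}$. By the minimality of $k$, we can define $F(w)\in V$ by
\[
S\,\Gamma_w(s)y=s^kF(w)+O(s^{k+1}).
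\]
Note that $F$ vanishes on the empty sequence.

Let $x$ be a partner of $y$, let $\xi:=\Psi x$, and consider the polynomial $P(\tau):=F(\tau\xi,v_1,\ldots,v_N)$. Then $x_s:=\Gamma_w(s)x$ is a partner of $y_s:=\Gamma_w(s)y$. The vectors $\xi_s:=\Psi x_s=\xi+O(s)$ and $\eta_s:=\Psi y_s=O(s^k)$ lie in $V$. For fixed $v,v'\in V$ and $s\searrow0$ we have $S[v,y_s]=O(s^{k-1})$ and $S[v,[v',y_s]]=O(s^{k-2})$. Therefore
\[
S(\ad_{\xi_s})^jy_s=s^{k-j}\bigl(P^{(j)}(0)+O(s)\bigr)\quad(j=0,1,2),\qquad \Psi[\eta_s,y_s]=O(s^{2k-1}).
\]
It follows that all terms of $\delta(x_s,y_s)$ in (\ref{eq:delta}) are $O(s^{2k-1})$, except possibly
\[
\ip{[\xi_s,y_s]}{[\xi_s,\eta_s]}=-\ip{S[\xi_s,[\xi_s,y_s]]}{Sy_s}\quad\mbox{and}\quad-|S[\xi_s,y_s]|^2.
\]
Thus, by (\ref{eq:nonneg}),
\[
0\leq\delta(x_s,y_s)=-s^{2k-2}\bigl(\ip{P''(0)}{P(0)}+|P'(0)|^2\bigr)+O(s^{2k-1}),
\]
so that $(|P|^2)''(0)\leq0$. Replacing $w$ by $(\tau_0\xi,v_1,\ldots,v_N)$ replaces $P(\tau)$ by $P(\tau+\tau_0)$. Hence $|P|^2$ is concave on $\R$, and being non-negative, it is constant.

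So $|F(w)|$ does not change when $\tau\xi$ is put in front of $w$. By induction, $F(\tau_1\xi_1,\ldots,\tau_k\xi_k)=0$ for all $\tau_r\in\R$ and all $\xi_r$ which are images under $\Psi$ of partners of $y$. The coefficient of $\tau_1\cdots\tau_k$ in this expression is $S\ad_{\xi_1}\cdots\ad_{\xi_k}y$. Since such $\xi_r$ span $\Psi(E(y))=V$, this contradicts the choice of $k$.
\end{proof}

\begin{lem}\label{lem:min}
Suppose that $y\in\h$ minimizes $\ip{\Psi y}y$ on its adjoint orbit in $\h$, and let $\eta:=\Psi y$. Then $[y,\eta]=0$. If $\t\subset\h$ is maximal abelian and contains $y$ and $\eta$, then for all $x\in\t+[y,\h]$,
\begin{equation}\label{eq:sigma}
\delta(x,y)\leq-\sigma(x,y,\eta),\quad\mbox{where}\quad\sigma(x,y,\eta):=\sum_{\al>0,\ \al(y)\neq0}\frac{\al(\eta)^3}{\al(y)}\,|x_\al|^2.
\end{equation}
\end{lem}

\begin{proof}
The first and second derivatives along $e^{s\ad_a}y$, $a\in\h$, give $[y,\eta]=0$ and
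\[
\ip{\Psi[a,y]}{[a,y]}\geq\ip{[a,\eta]}{[a,y]}.
\]
The space $\n:=[y,\h]$ is the sum of the $\h_\al$ with $\al(y)\neq0$. Let $M$ act on each of these by the scalar $\al(\eta)/\al(y)$. Then $[a,\eta]_\n=M[a,y]$, so the inequality says that the symmetric form $b:=\ip{(\Psi-M)\,\cdot}{\cdot}$ is positive semi-definite on $\n$. Both $U:=[\Psi x,y]$ and $U':=[x,\eta]$ lie in $\n$, and (\ref{eq:delta}) yields
\begin{align*}
\delta(x,y)&=\ip{U+U'}{MU}-\ip{\Psi U}U-\ip{\Psi U}{U'}-\ip{\Psi U'}{U'}\\
&=-b(U,U)-b(U,U')-b(U',U')-\ip{MU'}{U'}\ \leq\ -\ip{MU'}{U'}.
\end{align*}
The last expression equals $-\sigma(x,y,\eta)$.
\end{proof}

The next three lemmas supply partners and do not involve the metric $g$. For $u\in\g$, let $\h_u$ be its centralizer in $\h$. The conjugation used in part (1) below is taken from \cite{S}.

\begin{lem}\label{lem:partners}
Let $y_0\in\h$ and $u\in\m$ commute.
\begin{enumerate}
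\item[(1)] Every $x\in\h$ orthogonal to $\h_u$ has the form $[a,u]_\h$ with $a\in\m$, and is a partner of $y_0$.
\item[(2)] Suppose that $y_0$ lies in a subspace $\t_1\subset\t$, and let $\al$ be a root with $\al(y_0)\neq0$ and $[\al,u]\neq0$. Then $\h_\al\subset E(y)$ for all $y$ in an open dense subset of $\t_1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The orthogonal complement of $[\m,u]_\h=[\g,u]_\h$ in $\h$ is $\h_u$. The elements $\eps^{-1}e^{\eps\ad_a}u$ and $e^{\eps\ad_a}y_0$ commute, and their $\h$-components tend to $[a,u]_\h$ and $y_0$ as $\eps\to0$.

(2) If $f$ is an $\Ad_G$-invariant polynomial on $\g$, then $\nabla f(Y)$ commutes with $Y$. Thus $\nabla f(y+v)_\h$ is a partner of $y$ for each $v\in\m$. It therefore suffices to show that, for some $f$, the $\h_\al$-component of $\nabla f(y+v)$ is a non-zero polynomial in $(y,v)\in\t_1\times\m$.

Suppose not. For $a\in\s_\al$ we have $[a,y_0]\in\h_\al$, and so the invariance of $f$ gives
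\[
df_{y_0+v}([a,v])=-df_{y_0+v}([a,y_0])=0\quad\mbox{for all $v\in\m$.}
\]
Hence $f(y_0+s\,e^{\ad_a}u)=f(y_0+su)$ for all $s\in\R$ and all $f$. In particular, $\ad(y_0+s\,e^{\ad_a}u)$ and $\ad(y_0+su)$ have the same characteristic polynomial, and its zeros are affine functions of $s$ because $[y_0,u]=0$. By a theorem of Motzkin and Taussky (\cite{MT}), two Hermitian matrices $A_0,A_1$ commute if the eigenvalues of $A_0+sA_1$ are affine functions of $s$. So $[y_0,e^{\ad_a}u]$ is central, hence zero, for all $a\in\s_\al$. Differentiating, we see that $u$ commutes with $[y_0,\s_\al]=\h_\al$, and thus with $\al\in[\h_\al,\h_\al]$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem:rank2}
Let $\g'$ be a compact simple Lie algebra of rank two with maximal abelian subalgebra $\t'$, let $\beta$, $\gamma$ and $\al=\beta-\gamma$ be roots, and let $y\in\t'$ be regular. Then there are $u\in\g'_\beta\oplus\g'_\gamma$, $x_0\in\t'$, $0\neq z\in\g'_\al$ and, for small $\eps$, elements $X(\eps)\in\g'$ commuting with $y+\eps u$ such that
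\[
X(\eps)\equiv x_0+\eps^2z+O(\eps^3)\mod\g'_\beta\oplus\g'_\gamma\oplus\g'_{\beta+\gamma}.
\]
Here $\g'_{\beta+\gamma}=0$ if $\beta+\gamma$ is not a root.
\end{lem}

\begin{proof}
Take $u=u_\beta+u_\gamma$ with both components non-zero, and $x_0\in\t'\setminus\R y$. Then $c_\beta:=\beta(x_0)/\beta(y)$ differs from $c_\gamma:=\gamma(x_0)/\gamma(y)$. The centralizer of the regular element $y+\eps u$ is a graph over $\t'$ depending smoothly on $\eps$. So it contains a curve $X(\eps)=x_0+\eps X'+\eps^2X''+O(\eps^3)$ with $X',X''\perp\t'$. Comparing coefficients in $[X(\eps),y+\eps u]=0$ gives
\[
X'=c_\beta u_\beta+c_\gamma u_\gamma,\qquad[y,X'']=[X',u]=(c_\beta-c_\gamma)[u_\beta,u_\gamma].
\]
The last bracket lies in $\g'_\al\oplus\g'_{\beta+\gamma}$, and its first component is non-zero since $\beta-\gamma$ is a root.
\end{proof}

\begin{lem}\label{lem:good}
Let $\h\subset\g$ be a subalgebra whose semi-simple part is not an ideal of $\g$, and let $\t\subset\h$ be maximal abelian. Then there is a non-zero $y\in\t$ such that
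\begin{enumerate}
\item[(a)] $E(y)=\h$;
\item[(b)] for every $\eta\in\t$ with $\ip\eta y>0$, there is a partner $x\in\t+[y,\h]$ of $y$ with $\sigma(x,y,\eta)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\h_1$ is a simple ideal of $\h$ and $\mathcal O$ is a Weyl group orbit of its roots, then the irreducibility of the Weyl group action gives a constant $c>0$ with
\begin{equation}\label{eq:weyl}
\sum_{\al\in\mathcal O}\al(\eta)\al(y)=c\,\ip\eta{y_{\h_1}}\quad\mbox{for all $\eta,y\in\t$.}
\end{equation}
For (a), we only need to consider the root spaces $\h_\al$ with $\al(y)\neq0$. We distinguish three cases.

\step{Case 1. Some $u\in\m$ commutes with $\t$ but not with $\h$.}

The proper subalgebra $\h_u$ contains $\t$, so it is orthogonal to a root space of some simple ideal $\h_1$. Let $\mathcal O$ be the Weyl group orbit of this root, and let $\t_1:=\t\cap\h_1$. Apply Lemma \ref{lem:partners}(1) to the conjugates of $u$ under the normalizer of $\t$. It shows that for $\la\in\mathcal O$, every element of $\h_\la$ is a partner of every $y\in\t$. By (\ref{eq:weyl}), property (b) holds for all non-zero $y\in\t_1$.

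Taking brackets of $\h_\la$ with the same conjugates of $u$, we also see that each $\la\in\mathcal O$ is a weight of $\t$ on $\m$. Let $\al\notin\mathcal O$ be a root of $\h_1$. Since $\mathcal O=-\mathcal O$ spans $\t_1$, it contains a root $\la$ which is neither orthogonal nor proportional to $\al$. Choose $y_0\in\t_1$ with $\la(y_0)=0\neq\al(y_0)$, and a non-zero $u'\in\m$ in the real weight space of $\pm\la$. Then $[y_0,u']=0\neq[\al,u']$. By Lemma \ref{lem:partners}(2), property (a) holds for generic $y\in\t_1$.

\medskip
From now on we assume that Case 1 does not occur. Extend $\t$ to a maximal abelian subalgebra $\t_\g=\t\oplus(\t_\g\cap\m)$ of $\g$. The second summand commutes with $\h$. Thus the roots of $\h$ form a closed subsystem $R_\h$ of the root system $R$ of $\g$, and the root spaces of $R_\m:=R\setminus R_\h$ lie in $\m$.

\step{Case 2. There are orthogonal roots $\beta,\gamma\in R_\m$ with $\beta\pm\gamma\in R_\h$.}

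Here $\beta,\gamma$ are the short roots of a subsystem of type $B_2$. Let $y:=\beta$, which lies in $\t$ because $\beta\pm\gamma$ do. For non-zero $a\in\g_\beta$ and $u\in\g_\gamma$, the element $x:=[a,u]\in\h_{\beta+\gamma}\oplus\h_{\beta-\gamma}$ is a partner of $y$ by Lemma \ref{lem:partners}(1). Its two components have the same non-zero length. Indeed, in $\so(5)=\Lambda^2\R^5$ we may take $a=e_1\wedge e_5$ and $u=e_3\wedge e_5$, and then they are the self-dual and anti-self-dual parts of $\pm e_1\wedge e_3\in\Lambda^2\R^4$. So $\sigma(x,y,\eta)$ is a positive multiple of
\[
(\beta(\eta)+\gamma(\eta))^3+(\beta(\eta)-\gamma(\eta))^3=2\beta(\eta)\bigl(\beta(\eta)^2+3\gamma(\eta)^2\bigr).
\]
As $\beta(\eta)=\ip\eta y$, this proves (b).

For (a), let $\al\in R_\h$ with $\ip\al\beta>0$. It suffices to find $\la\in R_\m$ orthogonal to $\beta$ but not to $\al$. For then $0\neq u\in\g_\la$ commutes with $y$ but not with $\h_\al$, so some $x\in\h$ orthogonal to $\h_u$ has $x_\al\neq0$, and Lemma \ref{lem:partners}(1) applies. If $\ip\al\gamma\neq0$, take $\la=\gamma$. Otherwise, the product of the reflections in $\beta\pm\gamma$ maps $\al$ to $\al-n\beta\in R_\h$, where $n=2\ip\al\beta/|\beta|^2$. We have $n\in\{1,2\}$, since $G_2$ contains no subsystem of type $B_2$. The root $\al-\beta$ lies in $R_\m$ because $R_\h$ is closed. Hence $n=2$, and $\la=\al-\beta$ is as required.

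\step{Case 3. Neither of the previous cases occurs.}

Let $\h_0\neq0$ be the sum of those simple ideals of $\h$ which are not ideals of $\g$, and let $\t_0:=\t\cap\h_0$. We claim that for each root $\al$ of $\h_0$, a generic $y\in\t_0$ has partners $x\in\t+[y,\h]$ such that $x_\al\neq0$ and all other root components of $x$ are arbitrarily small compared to $x_\al$. This implies (a), and by (\ref{eq:weyl}) it implies (b) as well.

As $\h_0$ acts faithfully on $\m$, there are roots $\beta\in R_\m$ with $\ip\al\beta>0$. Choose one of maximal length. Then $\gamma:=\beta-\al\in R_\m$. Let $\t'$ be the plane spanned by $\al$ and $\beta$, and let $\g'\supset\t'$ be the simple subalgebra of rank two with root system $R':=R\cap\t'$. Since $\g'$ is simple and not contained in $\h$, all roots in $R'\cap R_\h$ are roots of $\h_0$.

We first show that $\beta+\gamma=2\beta-\al\notin R_\h$. Otherwise $\beta$ is short in $R'$ by the triangle inequality, and $R'\cap R_\h$ is a proper closed subsystem of $R'$ of rank two. There are three possibilities. If it consists of the long roots of $B_2$, we are in Case 2. If it consists of the long roots of $G_2$, then $\al$ is long and $2\beta-\al$ is short, which is impossible. If it is $A_1\times A_1\subset G_2$, then $R'\cap R_\m$ contains a long root at an acute angle with $\al$, contrary to the choice of $\beta$.

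For $y\in\t_0$ write $y=y'+y''$ with $y'\in\t'$ and $y''\perp\t'$, so that $[y'',\g']=0$. The image of the map $y\mapsto y'$ is $\t'$ or $\R\al$. If it is $\t'$, then $y'$ is regular in $\g'$ for generic $y$. The elements $X(\eps)$ which Lemma \ref{lem:rank2} associates with $y'$ commute with $y+\eps u$, and so the $X(\eps)_\h$ are partners as claimed.

If the image is $\R\al$, then $R'\cap R_\h=\{\pm\al\}$. Let $\al(y)\neq0$. Lemma \ref{lem:rank2}, applied to any regular element of $\t'$, yields a two-dimensional abelian subspace of $\g'$ which projects injectively to $\s_\al$. Choose a basis $X,Y$ of it such that $Y$ is orthogonal to the line $\t'\cap\al^\perp$. The group $\exp\s_\al$ fixes this line. After conjugating by this group and scaling, we may thus assume that $Y_{\s_\al}=y'$, and hence that $Y-y'\in\m$. Now $X$ commutes with $Y+y''$, whose $\h$-component is $y$. Moreover $X_\h\in\t\oplus\h_\al$ and $X_\al\neq0$. This proves the claim.
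\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the semi-simple part of $\h$ is not an ideal, and take $y\in\t$ from Lemma \ref{lem:good}. Properties (a) and (b) are preserved when an inner automorphism of $\h$ is applied to both $y$ and $\t$. So we may assume that $y$ minimizes $\ip{\Psi y}y$ on its orbit. Then $\eta=\Psi y$ commutes with $y$, and after conjugating $\t$ within the centralizer of $y$ we have $\eta\in\t$. By (a) and Lemma \ref{lem:zero}, $\ip\eta y>0$. By (b) and Lemma \ref{lem:min}, $\delta(x,y)<0$ for some partner $x$ of $y$. This contradicts (\ref{eq:nonneg}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $g$ has non-negative curvature, then $V$ is abelian by Theorem \ref{main}. If $V$ is abelian, then (\ref{eq:curv2}) with $\h=V$ gives $\kappa=|Z|^2-\frac34\|Z\|_g^2$. It remains to recall that every $Z\in\g$ is a bracket. By \cite{K}, the projection of the orbit of $Z$ to a maximal abelian subalgebra is the convex hull of a Weyl group orbit, so it contains $0$. Thus $Z$ is orthogonal to some maximal abelian subalgebra, and $Z\in[\g,Y]$ for a regular element $Y$ of the latter.
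\end{proof}

\section{Proof of Theorems \ref{bundle} and \ref{mixed}}

Let $\g$ be simple, let $\h_1\neq\g$ be a simple subalgebra, and let $\h'$ be a subalgebra commuting with $\h_1$. We write $X_1:=X_{\h_1}$. Both theorems depend on the following condition, which is the criterion of \cite{ST1} for the chain $\h'\subset\h_1\oplus\h'\subset\g$:
\begin{equation}\label{eq:star}
\mbox{there is a $C>0$ such that}\quad|[X_1,Y_1]|\leq C\,|[X,Y]|\quad\mbox{for all $X,Y\perp\h'$.}
\end{equation}

On $\sp(n+1)$ we use $Q(X,Y)=\operatorname{Re}\tr(X^*Y)$ and write
\[
X=\begin{pmatrix}x&-a^*\\a&U\end{pmatrix},\qquad Y=\begin{pmatrix}y&-b^*\\b&U'\end{pmatrix}
\]
with $x,y\in\sp(1)$, $a,b\in\HH^n$ and $U,U'\in\sp(n)$. The upper left, lower left and lower right blocks of $Z=[X,Y]$ are
\begin{equation}\label{eq:blocks}
Z_1=[x,y]-(a^*b-b^*a),\qquad ay-bx+Ub-U'a,\qquad Z_2=[U,U']-(ab^*-ba^*).
\end{equation}

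\begin{lem}\label{lem:suff}
Condition (\ref{eq:star}) holds for $\g=\sp(n+1)$, $\h_1=\sp(1)$ and $\h'=\sp(p)\oplus\sp(q)$, where $p+q=n$ and $p\geq q\geq0$.
\end{lem}

\begin{proof}
Every $N\in\sp(n)$ can be written as $N=\sum_r\mu_rv_riv_r^*$, where $v_1,\ldots,v_n$ is an orthonormal basis of $\HH^n$ and $\mu_1\geq\dots\geq\mu_n\geq0$ are the singular values. Put
\[
\ell(N):=\mu_1-\mu_2-\dots-\mu_n.
\]
This is twice the operator norm minus the trace norm, so $\ell$ has a Lipschitz constant $L$.

\step{Step 1. For all $a,b\in\HH^n$ we have $\ell(ab^*-ba^*)=|a^*b-b^*a|$.}

Neither side changes if $a,b$ are multiplied from the right by a common unit quaternion, or from the left by a common element of $Sp(n)$. By the first operation we achieve $a^*b\in\C$, and then by the second $a,b\in\C^n$. We may assume $b\neq0$. With $N=ab^*-ba^*$, the Hermitian form $iN$ vanishes on the hyperplane $b^\perp\subset\C^n$. So it has at most one positive and at most one negative eigenvalue, and $\ell(N)=|\tr N|=|a^*b-b^*a|$.

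\step{Step 2. If $U,U'\in\sp(n)$ are orthogonal to $\h'$, then $\ell([U,U'])\leq0$.}

By the singular value decomposition, we may conjugate by $Sp(p)\times Sp(q)$ so that the off-diagonal $p\times q$ block of $U$ is real and diagonal. Then $U$ commutes with
\[
T:=\operatorname{diag}(\tau_1,\ldots,\tau_p,\tau_1,\ldots,\tau_q)
\]
for any unit imaginary quaternions $\tau_r$. Hence $N:=[U,U']$ is orthogonal to $T$. Since $N\in\sp(p)\oplus\sp(q)$, we can choose $v_1$ in $\HH^p$ or in $\HH^q$. We can then choose the $\tau_r$, one coordinate at a time, such that $Tv_1=v_1i$. As $T$ is unitary,
\[
0=\ip NT=-\sum_r\mu_r\operatorname{Re}(i\,v_r^*Tv_r)\geq\mu_1-\mu_2-\dots-\mu_n.
\]

\medskip
For $X,Y\perp\h'$, the two steps and (\ref{eq:blocks}) now give
\[
|[x,y]|\leq|Z_1|+\ell([U,U']-Z_2)\leq|Z_1|+\ell([U,U'])+L|Z_2|\leq(1+L)|Z|,
\]
which is (\ref{eq:star}).
\end{proof}

We turn to the converse. The first two steps of the next proof are variants of arguments in \cite{S}, \cite{ST2}, \cite{KK1} and \cite{KK2}; in particular, the case of $\g_2$ is covered by \cite{KK1}.

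\begin{lem}\label{lem:nec}
If (\ref{eq:star}) holds, then $\h'\subset\h_1\oplus\h'\subset\g$ is one of the chains in Theorem \ref{bundle}.
\end{lem}

\begin{proof}
Let $\h:=\h_1\oplus\h'$ and $\m:=\h^\perp$.

\step{Step 1. If $u\in\m$ commutes with some non-zero $y\in\h_1$, then $[\h_1,u]=0$.}

Otherwise $\h_u\cap\h_1$ is a non-zero proper subalgebra of $\h_1$. It is normalized by the projection $\l$ of $\h_u$ to $\h_1$, whence $\l\neq\h_1$. The kernel of the action of $\l$ on $\l^\perp\cap\h_1$ is a proper ideal of $\h_1$, hence zero. So there is an $x\in\l^\perp\cap\h_1$ with $[x,y]\neq0$. By Lemma \ref{lem:partners}(1), $x=[a,u]_\h$ for some $a\in\m$. The elements $X=u+\eps[a,u]$ and $Y=y+\eps[a,y]$ have $X_\h=\eps x$, $Y_\h=y$ and $[X,Y]=O(\eps^2)$. This contradicts (\ref{eq:star}).

\step{Step 2. Either we have chain (ii), or $\g=\sp(n+1)$, $\h_1=\sp(1)$ and $\h'\subset\sp(n)$ with $n\geq1$.}

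As $\g$ is simple, $\h_1$ has a non-zero weight on $\m$. By Step 1 this weight has trivial kernel, so $\h_1$ has rank one. Again by Step 1, the centralizer in $\g$ of a non-zero $y\in\h_1$ is the sum of $\R y$ and the centralizer of $\h_1$. Taking a maximal abelian subalgebra of $\g$ through $y$, we conclude that $\h_1=\s_\al$ for a root $\al$ of $\g$, and that $[\h_1,\g_\beta]=0$ for all roots $\beta\perp\al$. Thus $\al$ is not a short root of a subsystem of type $B_2$. This excludes the short roots of $B_n$, $C_n$ and $F_4$.

If $\al$ is long (which includes all roots in the simply laced case) and $\g$ is not symplectic, then $\h_1$ is the upper left block of a subalgebra $\su(3)$. Let $P$ be a cyclic permutation matrix of order three. Then $X=P-P^T$ and $Y=i(P+P^T)$ commute, and $[X_1,Y_1]\neq0$. Both lie in $[\h_1,\g]$, which is orthogonal to $\h'$. This contradicts (\ref{eq:star}).

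So $\al$ is a long root of $\sp(n+1)$, in which case we are done, or a short root of $\g_2$. In the latter case, the centralizer of $\h_1$ is $\s_\theta$ for a long root $\theta\perp\al$. Apply Lemma \ref{lem:rank2} to a long root $\beta$ at an angle of $30^\circ$ with $\al$. Then $\beta+\gamma$ is not a root, and we obtain commuting $X,Y$ and a constant $c>0$ with
\begin{equation}\label{eq:g2}
|[X_1,Y_1]|=c\,\eps^2+O(\eps^3),\qquad[X_{\s_\theta},Y_{\s_\theta}]=O(\eps^3).
\end{equation}
If $\h'\neq\s_\theta$, then $\dim\h'\leq1$. Conjugating by $\exp\s_\theta$, we can then make both $X$ and $Y$ orthogonal to $\h'$ without changing $X_1$ and $Y_1$, which contradicts (\ref{eq:star}). Hence $\h'=\s_\theta$.

\step{Step 3. In the symplectic case, $\h'$ is conjugate to $\sp(n_1)\oplus\dots\oplus\sp(n_d)$ with $\sum n_r=n$.}

Let $\pi:\sp(n)\to\h'$ be the orthogonal projection, and let $e_0,\ldots,e_n$ be the standard basis of $\HH\oplus\HH^n$. For a unit vector $v\in\HH^n$, the matrices $X=(e_0+v)j(e_0+v)^*$ and $Y=(e_0-v)k(e_0-v)^*$ satisfy $XY=YX=0$, $X_1=j$ and $Y_1=k$. So by (\ref{eq:star}),
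\begin{equation}\label{eq:moment}
\pi(vjv^*)\mbox{ and }\pi(vkv^*)\mbox{ are not both zero.}
\end{equation}
We may assume that a maximal abelian subalgebra $\t'\subset\h'$ consists of diagonal matrices $z=\operatorname{diag}(i\la_1(z),\ldots,i\la_n(z))$. If $zv=vi\la(z)$ for all $z\in\t'$, then $vjv^*$ and $vkv^*$ are orthogonal to $\t'$, and
\[
[z,vjv^*]=2\la(z)\,vkv^*,\qquad[z,vkv^*]=-2\la(z)\,vjv^*.
\]
Since $\pi$ commutes with $\ad_z$, (\ref{eq:moment}) implies that $\la\neq0$, that $2\la$ is a root of $\h'$, and that $\pi(vjv^*)$ is a non-zero element of $\h'_{2\la}$. In particular, each $2\la_r$ is a root of $\h'$.

Suppose that $\la_r=\pm\la_s$ for some $r\neq s$. Replacing $e_s$ by $e_sj$ if necessary, we may assume that $\la_r=\la_s=:\la$. For $v\in e_r\C+e_s\C$ we have $vjv^*=vv^Tj$, and $\ad_z$ acts on the span of these matrices by left multiplication with $2i\la(z)$. Hence $v\mapsto\pi(vjv^*)$ is a complex quadratic form on $\C^2$ with values in $\h'_{2\la}\cong\C$. It has a non-trivial zero, which is a contradiction.

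So the roots $2\la_r$ are pairwise non-proportional. Their mutual Cartan integers are even, because the $\la_r$ are weights of a representation of $\h'$. Therefore they are pairwise orthogonal, and $\dim\t'=n$. Thus $\h'$ has maximal rank in $\sp(n)$ and contains all long roots $\pm2\la_r$. It then contains all or none of the roots $\pm\la_r\pm\la_s$, and containing them defines an equivalence relation on the indices. The equivalence classes are the asserted blocks.

\step{Step 4. There are at most two blocks.}

Otherwise, choose one coordinate in each of three blocks. Together with $e_0$ they determine a subalgebra $\sp(4)$, and an element of it is orthogonal to $\h'$ if its last three diagonal entries vanish. In the notation of (\ref{eq:blocks}), let
\[
U=\begin{pmatrix}0&1&1\\-1&0&0\\-1&0&0\end{pmatrix},\qquad v=\begin{pmatrix}j\\1\\1\end{pmatrix},\qquad
\begin{array}{l}
x=4\eps^2j,\quad y=i,\quad a=\eps\,Uvi,\quad b=\eps v,\\[1mm]
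U'=\eps^2\bigl(viv^*-i(3I+2U^2)\bigr).
\end{array}
\]
Both $viv^*$ and $i(3I+2U^2)$ have diagonal $(-i,i,i)$, so $X,Y\perp\h'$. We have $a=\eps(2i,k,k)^T$ and
\[
[x,y]=-8\eps^2k=a^*b-b^*a,\qquad ay+Ub=0,\qquad[U,U']=\eps^2[U,viv^*]=ab^*-ba^*.
\]
By (\ref{eq:blocks}), $[X,Y]=O(\eps^3)$, whereas $|[X_1,Y_1]|=8\eps^2$. This contradicts (\ref{eq:star}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundle}]
Let $\f$ be the ideal of $\h$ orthogonal to $\h'$, and let $\psi:=1-1/t>0$. The metric on $G/H'$ is the submersion metric of the left invariant metric on $G$ with $\Psi X=\psi X_\f$. For $X,Y\perp\h'$ we have $[\Phi^{-1}X,\Phi^{-1}Y]_{\h'}=Z_{\h'}$, since $[\f,\g]\perp\h'$. By (\ref{eq:curv2}) and O'Neill's formula, the unnormalized curvature of the pair $\Phi^{-1}X,\Phi^{-1}Y$ in $G/H'$ is
\[
|Z|^2+\tfrac34|Z_{\h'}|^2-\psi^3|W|^2-\tfrac34\|Z-\psi^2W\|_g^2,\qquad W=[X_\f,Y_\f].
\]
If this is always non-negative, then $\psi^3|W|^2\leq\frac74|Z|^2$. So (\ref{eq:star}) holds for any simple ideal $\h_1$ of $\f$, and Lemma \ref{lem:nec} applies. In both chains $\h_1\oplus\h'$ has trivial centralizer in $\g$, whence $\h=\h_1\oplus\h'$.

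Conversely, (\ref{eq:star}) holds with $\h_1=\f$ for chain (i) by Lemma \ref{lem:suff}. For chain (ii) it follows from the inequality $|X_1\wedge Y_1|\leq C|[X,Y]|$, $X,Y\perp\h'$, which is proved in \cite[Section 4]{ST1}. The curvature is therefore at least $\bigl(1-\psi^3C^2-\frac34t(1+\psi^2C)^2\bigr)|Z|^2$, with $C$ as in (\ref{eq:star}). This is non-negative for $t$ close to $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Formula (\ref{eq:curv2}) applies, and $\Psi$ acts on $\h_1$ by a scalar $\psi_1>0$. Let $\h'$ be the ideal of $\h$ orthogonal to $\h_1$. If the curvature is non-negative, then $\psi_1^3|[X_1,Y_1]|^2\leq|[X,Y]|^2$ for $X,Y\perp\h'$. So by Lemma \ref{lem:nec} we have one of the chains (i) and (ii). Moreover, $\ip{\Psi^3W}W\leq0$ for all commuting $X,Y\in\g$.

The pairs (\ref{eq:g2}) violate this inequality for small $\eps$, which excludes (ii). In (i) with $q\geq1$, take one coordinate from each of the three blocks of $\h$, and let $v=(1,1,1)^T$ and $w=(-1-j,1,j)^T$. As $v^*w=0$, the matrices $X=viv^*$ and $Y=wiw^*$ commute. Their diagonals are $(i,i,i)$ and $(-2k,i,-i)$. Thus $0\neq W\in\h_1$, which again violates the inequality. Hence $q=0$.

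Conversely, let $\h=\sp(1)\oplus\sp(n)\subset\sp(n+1)$, and let $\Psi$ act by $\eps>0$ on $\sp(1)$ and by $-2\eps$ on $\sp(n)$. For arbitrary $X,Y$, the components of $W$ are $W_1=[x,y]$ and $W_2=[U,U']$. By (\ref{eq:blocks}), Step 1 of Lemma \ref{lem:suff} and the estimate $\ell(N)\leq|N|$,
\[
|W_1|\leq|Z_1|+|W_2-Z_2|\leq|W_2|+\sqrt2\,|Z|,\qquad\mbox{so that}\qquad|W_1|^2\leq2|W_2|^2+4|Z|^2.
\]
Therefore
\[
-\ip{\Psi^3W}W\geq\eps^3\bigl(6|W_2|^2-4|Z|^2\bigr),\qquad|\Psi^2W|^2\leq\eps^4\bigl(18|W_2|^2+4|Z|^2\bigr).
\]
Since $\|Z-\Psi^2W\|_g^2\leq(1-\eps)^{-1}\bigl(\frac65|Z|^2+6|\Psi^2W|^2\bigr)$, formula (\ref{eq:curv2}) gives
\[
\kappa(X,Y)\geq\bigl(\tfrac1{10}-O(\eps)\bigr)|Z|^2+\bigl(6\eps^3-O(\eps^4)\bigr)|W_2|^2
\]
with error terms independent of $X$ and $Y$. For small $\eps$ this is non-negative.
\end{proof}

\end{document}
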